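\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}

\title{\bf The principle of least action through the energy of envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lempert, weak geodesics of class $C^1$ in the space of bounded potentials on a compact K\"ahler manifold minimize the action of every strongly continuous, invariant, convex Lagrangian. We give a short proof, based on three inequalities for the Monge--Amp\`ere energy of envelopes. The proof works directly with bounded potentials, and uses no $\varepsilon$--geodesics, a priori estimates, curvature, or regularization. The same inequalities lead to Lempert's theorem on the convexity of the least action.
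\end{abstract}

\section{Introduction}

Fix a connected compact K\"ahler manifold $(X,\omega)$ of dimension $n$. Write $B(X)$ for the Banach space of bounded Borel functions $X\to\bR$, with the supremum norm $\|\ \|$, and put
\[
\cP=B(X)\cap\text{PSH}(\omega).
\]
Each $\varphi\in\cP$ determines a current $\omega_\varphi=\omega+dd^c\varphi$ and a probability measure $\mu_\varphi=\omega_\varphi^n/\int_X\omega^n$. A path in $\cP$ will be called (piecewise) $C^1$ if it is such as a map into $B(X)$.

The smooth K\"ahler potentials in $\cP$ carry the Riemannian geometry of Mabuchi and Semmes \cite{M,S}. Chen showed that its weak geodesics realize distance, and Darvas found that the same paths do so for a family of Orlicz type Finsler metrics \cite{C,D1}. Lempert \cite{L1} traced this coincidence to convexity and rearrangement invariance. Following him, we consider Lagrangians $L:B(X)\times\cP\to\bR$ that are
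\begin{itemize}
\item \emph{convex}: $L(\cdot,\varphi)$ is convex for each $\varphi$;
\item \emph{invariant}: $L(\xi,\varphi)=L(\eta,\psi)$ if $\xi$ on $(X,\mu_\varphi)$ and $\eta$ on $(X,\mu_\psi)$ have the same distribution;
\item \emph{strongly continuous}: $L(\xi_k,\varphi)\to L(\xi,\varphi)$ if the $\xi_k$ are uniformly bounded and tend to $\xi$ almost everywhere for $\mu_\varphi$.
\end{itemize}
These are the hypotheses of \cite[Theorems 8.1, 9.1]{L1},\footnote{There $L$ is given over a space larger than $\cP$, but only its restriction enters the theorems. Also, strong continuity there only asks that $L(\xi_k,\varphi)$ converge; the sequence $\xi_1,\xi,\xi_2,\xi,\dots$ identifies the limit.} and they will be in force throughout. When $\xi$ is the velocity $\dot u(t)$ of a path, the base point is $u(t)$, and we drop it from the notation. Our purpose is to give a simple proof of Lempert's theorem.

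\begin{thm}[Principle of least action]\label{main}
Let $u,v:[0,T]\to\cP$ satisfy $u(0)=v(0)$ and $u(T)=v(T)$, with $u$ piecewise $C^1$ and $v$ a weak geodesic of class $C^1$. Then
\[
\int_0^TL(\dot v(t))\,dt\le\int_0^TL(\dot u(t))\,dt.
\]
\end{thm}

The method also gives the companion result of \cite{L1}. Denote by $\cL_T(\varphi,\psi)$ the infimum of $\int_0^TL(\dot u(t))\,dt$ over piecewise $C^1$ paths $u:[0,T]\to\cP$ from $\varphi$ to $\psi$.

\begin{thm}\label{convex}
For weak geodesics $u,v:[a,b]\to\cP$ the function $t\mapsto\cL_T(u(t),v(t))$ is finite and convex.
\end{thm}

Rescaling time replaces $L(\xi,\varphi)$ by $TL(\xi/T,\varphi)$, a Lagrangian of the same kind. So from now on $T=1$.

The proof of Theorem \ref{main} in \cite{L1}, the only one we know of, develops the strategy of \cite{CC,C,D1}. It rests on Chen's existence theorem and estimates for $\varepsilon$--geodesics. The curvature of Mabuchi's connection and a representation theorem for $L$ show that $L$ is convex along $\varepsilon$--Jacobi fields. One then lets $\varepsilon\to0$, and finally reaches bounded potentials by regularization and convergence in capacity. None of these steps occurs below. Instead, the classical theory of majorization reduces the problem to the Lagrangians
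\[
K_s(\xi,\varphi)=\min_{\tau\in\bR}\Big\{s\tau+\int_X(\xi-\tau)^+\,d\mu_\varphi\Big\},\qquad 0\le s\le1,
\]
and for these the least action can be written down. It is
\[
R_s(\varphi,\psi)=\inf_{\tau\in\bR}\big\{s\tau+E(\psi)-E\big(P(\varphi+\tau,\psi)\big)\big\},
\]
where $E$ is Monge--Amp\`ere energy and $P$ is the rooftop envelope. The verification takes a few lines, given three standard facts: $E$ is concave, $E$ is affine along weak geodesics, and the Monge--Amp\`ere measure of an envelope is dominated by the measures of the obstacles on the contact sets.

The ingredients have a history. Darvas expressed his $L^1$ distance as $E(\varphi)+E(\psi)-2E(P(\varphi,\psi))$ in \cite[Corollary 4.14]{D1}. Darvas, Di Nezza, and Lu \cite{DDL3} took this as a definition and proved the triangle inequality by pluripotential theory, differentiating the energy of envelopes. Theirs is the argument closest to ours. Our Lemma \ref{three}(c) adapts the proof, by Berman, Darvas, and Lu \cite{BDL}, that $L^1$ distance is convex along geodesics. That envelopes with a shifted obstacle are Legendre transforms of geodesics is known from \cite{RW,D2,DR}. Lastly, the Lagrangians $K_s$ and majorization appear in Lempert's sequel \cite[Lemma 4.3]{L2}, where a triangle inequality for his ``rise'' is deduced \emph{from} Theorem \ref{main}. What we add is that minimizing over the shift $\tau$ lets the $L^1$ arguments handle all $K_s$, and hence all Lagrangians, without prior knowledge of the theorem.

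Contents. Section 2 collects elementary facts about rearrangements and Lagrangians, and section 3 states what we use from pluripotential theory. Theorem \ref{main} is proved in section 4. Section 5, which that proof does not need, treats Theorem \ref{convex}. No result of \cite{L1,L2} is used.

\section{Lagrangians and rearrangements}

Given $\xi\in B(X)$ and a base point $\varphi\in\cP$, let $\xi^\star:(0,1)\to\bR$ be the (weakly) decreasing function whose distribution under Lebesgue measure is that of $\xi$ under $\mu_\varphi$. We have $\int_0^s(\xi^\star-\tau)\le\int_0^1(\xi^\star-\tau)^+$, with equality if $\tau$ separates the values of $\xi^\star$ on $(0,s)$ from those on $(s,1)$. Therefore
\begin{equation}\label{K}
K_s(\xi,\varphi)=\min_{\tau\in\bR}\Big\{s\tau+\int_X(\xi-\tau)^+\,d\mu_\varphi\Big\}=\int_0^s\xi^\star,\qquad 0\le s\le1.
\end{equation}
Thus $K_s$ is positively homogeneous in $\xi$, $K_1(\xi,\varphi)=\int_X\xi\,d\mu_\varphi$ is linear, and
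\begin{equation}\label{lip}
|K_s(\xi,\varphi)-K_s(\eta,\varphi)|\le\|\xi-\eta\|.
\end{equation}

Since $\mu_0$ has no atoms, some Borel map $\theta:X\to(0,1)$ carries it to Lebesgue measure. For bounded Borel $f:(0,1)\to\bR$ put $\ell(f)=L(f\circ\theta,0)$. Then $\ell$ is convex, depends only on the distribution of $f$, is continuous under bounded a.e.\ convergence, and
\[
L(\xi,\varphi)=\ell(\xi^\star).
\]

Let $\cD_M$ be the set of decreasing functions $f:(0,1)\to[-M,M]$, modulo equality a.e., with the topology of pointwise convergence of the primitives $\int_0^sf$. These primitives are concave and $M$--Lipschitz. Hence $\cD_M$ is compact and metrizable, and a convergent sequence in it converges a.e. In particular $\ell$ is continuous and bounded on $\cD_M$.

\begin{lem}\label{major}
Suppose $f\in\cD_M$, and $[0,1]\ni t\mapsto g_t\in\cD_M$ is piecewise continuous. If
\[
\int_0^sf\le\int_0^1\Big(\int_0^sg_t\Big)dt\qquad\text{for }0\le s\le1,
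\]
with equality when $s=1$, then $\ell(f)\le\int_0^1\ell(g_t)\,dt$.
\end{lem}

\begin{proof}
Cut $(0,1)$ into $N$ equal intervals. Averaging $f$ and $g_t$ over each produces step functions $f^N,g_t^N\in\cD_M$, which we view as vectors in $\bR^N$. The vectors $x=f^N$ and $y=\int_0^1g_t^N\,dt$ have decreasing coordinates, and $x_1+\dots+x_j\le y_1+\dots+y_j$, with equality when $j=N$. By the theorem of Hardy--Littlewood--P\'olya and Rado \cite{HLP,R}, $x$ is in the convex hull of the permutations of $y$. (Indeed, if $p^\star$ is $p\in\bR^N$ in decreasing order, then $p\cdot x\le p^\star\cdot x\le p^\star\cdot y$, the latter by partial summation. So no linear form separates $x$ from the hull.) Convexity and invariance of $\ell$, and Jensen's inequality in $\bR^N$, give
\[
\ell(f^N)\le\ell(y)\le\int_0^1\ell(g_t^N)\,dt.
\]
As $N\to\infty$, $f^N\to f$ and $g_t^N\to g_t$ in $\cD_M$. The lemma follows by bounded convergence.
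\end{proof}

The next lemma allows us to take $g_t=\dot u(t)^\star$, and shows that the action integrals exist.

\begin{lem}\label{cont}
If $u:[a,b]\to\cP$ is $C^1$, then $K_s(\dot u(t))$ is continuous in $t$ for each $s$. Consequently, so are $\dot u(t)^\star\in\cD_M$, $M=\max\|\dot u\|$, and $L(\dot u(t))$.
\end{lem}

\begin{proof}
Let $\varphi,\psi,\chi,\chi'\in\cP$ and $\eta=\chi-\chi'$. Integration by parts gives
\[
\int_X\eta\,(\omega_\varphi^n-\omega_\psi^n)=\sum_{j=0}^{n-1}\int_X(\varphi-\psi)(\omega_\chi-\omega_{\chi'})\wedge\omega_\varphi^j\wedge\omega_\psi^{n-1-j},
\]
so that $|\int_X\eta\,d\mu_\varphi-\int_X\eta\,d\mu_\psi|\le2n\|\varphi-\psi\|$. The same applies to $(\eta-\tau)^+=\max(\chi-\tau,\chi')-\chi'$, whence $K_s(\eta,\cdot)$ is continuous on $\cP$. Thus $K_s(\xi,\cdot)$ is continuous if $\xi$ is a difference quotient of $u$, and by \eqref{lip} also if $\xi$ is their uniform limit $\dot u(t_0)$. Another use of \eqref{lip} gives $K_s(\dot u(t),u(t))\to K_s(\dot u(t_0),u(t_0))$ as $t\to t_0$.
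\end{proof}

\section{Weak geodesics, energy, envelopes}

A path $w:(a,b)\to\text{PSH}(\omega)$ is a subgeodesic if $(\zeta,x)\mapsto w(\re\zeta)(x)$ is plurisubharmonic on $\{a<\re\zeta<b\}\times X$ relative to the pullback of $\omega$. It is then convex in $t$ at each $x\in X$. The weak geodesic $v$ from $\varphi\in\cP$ to $\psi\in\cP$ is the supremum of its \emph{competitors}, the subgeodesics $w$ with $\lim_aw\le\varphi$ and $\lim_bw\le\psi$. It is a subgeodesic, and with $v(a)=\varphi$, $v(b)=\psi$ it becomes a Lipschitz map $[a,b]\to\cP$, with constant $\|\psi-\varphi\|/(b-a)$; see \cite[section 2.2]{Be1}, \cite[section 2.3]{DDL3}.

Constant paths are weak geodesics. A weak geodesic remains one if we reparametrize it affinely, add a real valued affine function of $t$, or restrict it to a subinterval $[\alpha,\beta]$. To see the last, let $w$ be the weak geodesic on $[\alpha,\beta]$ from $v(\alpha)$ to $v(\beta)$, so that $w\ge v$. For $\varepsilon>0$, replacing $v$ on $[\alpha,\beta]$ by $\max(v,w-\varepsilon)$ yields a competitor for $v$; hence $w\le v$.

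Monge--Amp\`ere energy is the function
\[
E(\varphi)=\frac1{(n+1)\int_X\omega^n}\sum_{j=0}^n\int_X\varphi\,\omega_\varphi^j\wedge\omega^{n-j},\qquad\varphi\in\cP,
\]
and $P(\varphi,\psi)$ denotes the largest element of $\cP$ that lies below both $\varphi,\psi\in\cP$. Here are the three facts mentioned in the Introduction.

First, by integration by parts \cite[section 2.1]{DDL3},
\begin{equation}\label{E}
\int_X(\psi-\varphi)\,d\mu_\psi\le E(\psi)-E(\varphi)\le\int_X(\psi-\varphi)\,d\mu_\varphi.
\end{equation}
In particular $E$ is increasing and $1$--Lipschitz, and $E(\varphi+\tau)=E(\varphi)+\tau$ for $\tau\in\bR$.

Second \cite[Proposition 6.2]{BBGZ}, \cite[section 3.3]{DDL1},
\begin{equation}\label{aff}
\text{$E$ is affine along weak geodesics in $\cP$, and convex along bounded subgeodesics.}
\end{equation}

Third \cite{D2}, \cite[Lemma 3.7]{DDL2},
\begin{equation}\label{P}
\mu_p\le\mathbf 1_{\{p=\varphi\}}\,\mu_\varphi+\mathbf 1_{\{p=\psi\}}\,\mu_\psi\qquad\text{if }p=P(\varphi,\psi).
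\end{equation}

\section{Least action}

Theorem \ref{main} follows by integrating over $t_0$ in the following statement.

\begin{thm}\label{point}
If $u:[0,1]\to\cP$ is piecewise $C^1$, and $v:[0,1]\to\cP$ is a $C^1$ weak geodesic with the same endpoints, then $L(\dot v(t_0))\le\int_0^1L(\dot u(t))\,dt$ for every $t_0\in[0,1]$.
\end{thm}

We will compare both paths with a quantity that depends on the endpoints alone,
\begin{equation}\label{R}
R_s(\varphi,\psi)=\inf_{\tau\in\bR}\big\{s\tau+E(\psi)-E\big(P(\varphi+\tau,\psi)\big)\big\},\qquad0\le s\le1.
\end{equation}

\begin{lem}\label{three}
Let $\varphi,\psi,\chi\in\cP$, and let $u,v:[0,1]\to\cP$ be weak geodesics. Then
\begin{itemize}
\item[(a)] $K_s(\psi-\varphi,\psi)\le R_s(\varphi,\psi)$; in particular $R_s$ is finite, and $R_s(\varphi,\varphi)=0$;
\item[(b)] $R_s(\varphi,\chi)\le K_s(\psi-\varphi,\varphi)+R_s(\psi,\chi)$;
\item[(c)] $R_s(u(t),v(t))\le(1-t)R_s(u(0),v(0))+tR_s(u(1),v(1))$ for $0\le t\le1$.
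\end{itemize}
\end{lem}

\begin{proof}
(a) If $p=P(\varphi+\tau,\psi)$, then $\psi-p\ge(\psi-\varphi-\tau)^+$. By \eqref{E},
\[
E(\psi)-E(p)\ge\int_X(\psi-\varphi-\tau)^+\,d\mu_\psi.
\]
Add $s\tau$ and take the infimum. When $\varphi=\psi$, the resulting lower bound $0$ is attained in \eqref{R} at $\tau=0$.

(b) Given $\sigma,\tau\in\bR$, let $p=P(\varphi+\sigma+\tau,\chi)$ and $q=P(\psi+\sigma,\chi)$. Where $p=\chi$ we have $q-p\le0$, and where $p=\varphi+\sigma+\tau$ we have $q-p\le\psi-\varphi-\tau$. So by \eqref{E} and \eqref{P}
\[
E(q)-E(p)\le\int_X(q-p)^+\,d\mu_p\le\int_X(\psi-\varphi-\tau)^+\,d\mu_\varphi.
\]
It follows that
\begin{align*}
R_s(\varphi,\chi)&\le s(\sigma+\tau)+E(\chi)-E(p)\\
&\le\Big(s\tau+\int_X(\psi-\varphi-\tau)^+\,d\mu_\varphi\Big)+\big(s\sigma+E(\chi)-E(q)\big).
\end{align*}
Take the infimum over $\sigma$ and $\tau$.

(c) Given $\tau_0,\tau_1\in\bR$, let $\tau_t=(1-t)\tau_0+t\tau_1$, and let $w:[0,1]\to\cP$ be the weak geodesic with $w(i)=P(u(i)+\tau_i,v(i))$, $i=0,1$. Then $w(t)$ is a competitor for $v$, and $w(t)-\tau_t$ is one for $u$. Hence $w(t)\le P(u(t)+\tau_t,v(t))$, and
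\[
R_s(u(t),v(t))\le s\tau_t+E(v(t))-E(w(t)).
\]
By \eqref{aff} the right side is affine in $t$. At $t=i$ it is the expression whose infimum over $\tau_i$ defines $R_s(u(i),v(i))$. Take the infimum over $\tau_0$ and $\tau_1$.
\end{proof}

Part (b) takes care of arbitrary paths, and parts (a), (c) of geodesics.

\begin{lem}\label{path}
If $u:[0,1]\to\cP$ is piecewise $C^1$, then
\[
R_s(u(0),u(1))\le\int_0^1K_s(\dot u(t))\,dt,
\]
with equality when $s=1$.
\end{lem}

\begin{proof}
Put $r(t)=R_s(u(t),u(1))$, so that $r(1)=0$. By Lemma \ref{three}(b),
\[
r(t)-r(t+h)\le K_s\big(u(t+h)-u(t),u(t)\big)\le\|u(t+h)-u(t)\|
\]
for $h$ of either sign. Thus $r$ is Lipschitz. Dividing the first inequality by $h>0$ and letting $h\to0$ we find, in view of \eqref{lip}, that $-r'(t)\le K_s(\dot u(t))$ for a.e.\ $t$. Since $K_1$ is linear, for $s=1$ the same argument with $h<0$ gives the opposite inequality. Now integrate.
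\end{proof}

\begin{lem}\label{geod}
If $v:[0,1]\to\cP$ is a weak geodesic, then
\begin{equation}\label{sub}
R_s(v(\alpha),v(\beta))\le(\beta-\alpha)R_s(v(0),v(1)),\qquad0\le\alpha<\beta\le1.
\end{equation}
If $v$ is $C^1$, then $K_s(\dot v(t))=R_s(v(0),v(1))$ for all $s,t\in[0,1]$.
\end{lem}

\begin{proof}
Let $h=\beta-\alpha$. As $0\le\alpha\le1-h$, we can write $\alpha=(1-h)c$ with $c\in[0,1]$. The weak geodesics
\[
\lambda\mapsto v\big((1-\lambda)c\big),\qquad\lambda\mapsto v\big((1-\lambda)c+\lambda\big)
\]
start from the same point, reach $v(\alpha),v(\beta)$ at $\lambda=h$, and reach $v(0),v(1)$ at $\lambda=1$. So \eqref{sub} follows from Lemma \ref{three}(c).

By Lemma \ref{three}(a) and \eqref{sub},
\[
K_s\big(v(t)-v(t-h),v(t)\big)\le hR_s(v(0),v(1)),\qquad0<h\le t\le1.
\]
If $v$ is $C^1$, this gives $K_s(\dot v(t))\le R_s(v(0),v(1))$ for $t>0$. The left side is continuous on $[0,1]$ by Lemma \ref{cont}, and by Lemma \ref{path} its mean is at least the right side. Hence the two sides agree for all $t$.
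\end{proof}

In passing we have recovered the conservation law of Berndtsson and Darvas \cite{Be2,D1} for $C^1$ weak geodesics: $\dot v(t)^\star$ does not depend on $t$.

\begin{proof}[Proof of Theorem \ref{point}]
By \eqref{K} and Lemmas \ref{geod}, \ref{path},
\[
\int_0^s\dot v(t_0)^\star=R_s(u(0),u(1))\le\int_0^1\Big(\int_0^s\dot u(t)^\star\Big)dt,
\]
with equality when $s=1$. In view of Lemma \ref{cont} we can apply Lemma \ref{major}, and obtain
\[
L(\dot v(t_0))=\ell(\dot v(t_0)^\star)\le\int_0^1\ell(\dot u(t)^\star)\,dt=\int_0^1L(\dot u(t))\,dt.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Convexity of the least action}

To prove Theorem \ref{convex} we compute the least action between any $\varphi,\psi\in\cP$, whether or not their weak geodesic is $C^1$. Let $M=\|\psi-\varphi\|$. The expression in braces in \eqref{R} equals $s\tau$ if $\tau\ge M$, and $(s-1)\tau+E(\psi)-E(\varphi)$ if $\tau\le-M$. So the infimum can be restricted to $|\tau|\le M$, and as a function of $s$ it is concave and $M$--Lipschitz. It vanishes at $s=0$, by Lemma \ref{three}(a) and the choice $\tau=M$. Therefore there is a $\rho=\rho(\varphi,\psi)\in\cD_M$ such that
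\[
R_s(\varphi,\psi)=\int_0^s\rho,\qquad0\le s\le1.
\]

\begin{thm}\label{formula}
$\cL_1(\varphi,\psi)=\ell(\rho(\varphi,\psi))$.
\end{thm}

This corresponds to Lempert's formula for action in terms of the rise \cite[Lemma 3.4, section 10]{L2}. We will get nearly minimizing paths by averaging the weak geodesic in time. To estimate their velocity we need two more classical results.
\begin{itemize}
\item Kiselman's minimum principle \cite{K}. If a convex open set in $\bC^m\times\bC$ and a bounded plurisubharmonic function on it are invariant under imaginary translations of the last variable, then the infimum of the function over that variable is plurisubharmonic.
\item Plurifine locality \cite{BT}. If two elements of $\cP$ agree on a set $\{\chi<\chi'\}$, where $\chi,\chi'\in\cP$, then so do their Monge--Amp\`ere measures.
\end{itemize}

\begin{lem}\label{kis}
Suppose a $C^1$ path $z:[\alpha,\beta]\to\cP$ is a subgeodesic on $(\alpha,\beta)$, and let $y(t)=\min_{t\le r\le\beta}z(r)$, pointwise on $X$. If $\alpha<t<\beta$, then $y(t)\in\cP$ and
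\[
(\beta-t)\int_X\dot z(t)^+\,d\mu_{z(t)}\le E(z(\beta))-E(y(t)).
\]
\end{lem}

\begin{proof}
The path $y$ is increasing and Lipschitz, and $y(\beta)=z(\beta)$. It is a subgeodesic, by Kiselman's principle applied, locally on $X$, to $z(\re\zeta')$ on the tube $\{\alpha<\re\zeta<\re\zeta'<\beta\}$. So $E\circ y$ is convex by \eqref{aff}.

Let $0<h<t-\alpha$. On the set $\{z(t-h)<z(t)\}$ convexity of $z$ implies $y(t)=z(t)$. On this set, therefore, $\mu_{y(t)}=\mu_{z(t)}$ and $z(t)-z(t-h)\le y(t)-y(t-h)$. Using \eqref{E} we get
\begin{align*}
\int_X\big(z(t)-z(t-h)\big)^+d\mu_{z(t)}&\le\int_X\big(y(t)-y(t-h)\big)\,d\mu_{y(t)}\\
&\le E(y(t))-E(y(t-h))\le h\,\frac{E(y(\beta))-E(y(t))}{\beta-t}.
\end{align*}
Divide by $h$ and let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Lemmas \ref{path} and \ref{major} give $\cL_1(\varphi,\psi)\ge\ell(\rho)$. For the converse, let $v:[0,1]\to\cP$ be the weak geodesic from $\varphi$ to $\psi$. If $0<\delta<1/2$, put
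\[
v_\delta(t)=\frac1{2\delta}\int_{-\delta}^\delta v(t+r)\,dr,\qquad\delta\le t\le1-\delta,
\]
and extend $v_\delta$ linearly to $[0,\delta]$ and $[1-\delta,1]$ so that it runs from $\varphi$ to $\psi$. Since $v$ is $M$--Lipschitz, $v_\delta$ is a piecewise $C^1$ path in $\cP$, $\|\dot v_\delta\|\le M$, and $v_\delta\to v$ uniformly as $\delta\to0$. On $(\delta,1-\delta)$ it is a subgeodesic, being a uniform limit of convex combinations of subgeodesics.

Fix $t\in(0,1)$ and $\tau\in\bR$, and let $p=P(v(t)+\tau(1-t),\psi)$. The constant path $p$ is a competitor for the weak geodesic $v(r)+\tau(1-r)$, $t\le r\le1$, and so lies below it. For small $\delta$ apply Lemma \ref{kis} to $z(r)=v_\delta(r)+\tau(1-r)$ on $[\delta,1-\delta]$. As $\delta\to0$ we have $y(t)\ge p-o(1)$ and $z(1-\delta)\to\psi$, uniformly on $X$. With \eqref{K} this gives
\[
(1-t)\limsup_{\delta\to0}K_s(\dot v_\delta(t))\le s\tau(1-t)+E(\psi)-E(p).
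\]
The infimum over $\tau$ of the right side is $R_s(v(t),\psi)$, which by \eqref{sub} is at most $(1-t)R_s(\varphi,\psi)$.

Thus the uniformly bounded functions $F_\delta(t)=K_s(\dot v_\delta(t))-R_s(\varphi,\psi)$ satisfy $F_\delta^+\to0$ on $(0,1)$. But $\int_0^1F_\delta\ge0$ by Lemma \ref{path}, so that $\int_0^1|F_\delta|\le2\int_0^1F_\delta^+\to0$. By a diagonal argument there is a sequence $\delta\to0$ along which $F_\delta(t)\to0$ for a.e.\ $t$ and all rational $s$. For these $t$ we have $\dot v_\delta(t)^\star\to\rho$ in $\cD_M$. By bounded convergence
\[
\cL_1(\varphi,\psi)\le\int_0^1\ell(\dot v_\delta(t)^\star)\,dt\to\ell(\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $\rho_t=\rho(u(t),v(t))$; by Theorem \ref{formula} the function in question is $\ell(\rho_t)$. Since weak geodesics can be restricted and reparametrized, it is enough to take $[a,b]=[0,1]$ and show
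\begin{equation}\label{chord}
\ell(\rho_\lambda)\le(1-\lambda)\ell(\rho_0)+\lambda\ell(\rho_1),\qquad0<\lambda<1.
\end{equation}
Lemma \ref{three}(c) says that $\int_0^s\rho_\lambda\le(1-\lambda)\int_0^s\rho_0+\lambda\int_0^s\rho_1$. When $s=1$ this is an equality by \eqref{aff}, because
\[
R_1(\varphi,\psi)=\inf_\tau\big\{E(\psi)-E\big(P(\varphi,\psi-\tau)\big)\big\}=E(\psi)-E(\varphi).
\]
Hence \eqref{chord} follows from Lemma \ref{major}, with $f=\rho_\lambda$, $g_t=\rho_1$ for $t\le\lambda$, and $g_t=\rho_0$ for $t>\lambda$.
\end{proof}

\end{document}
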